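\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Specializability of infinite products]
{A complete classification of the iterated infinite products with
specializable continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(x)\in\Z[x]$ have degree $d\geq 2$, and let $f_n$ be its $n$-th iterate.
We determine all $f$ for which
\[
\prod_{n=0}^{\infty}\left(1+\frac{1}{f_n(x)}\right)
\]
has a continued fraction expansion with partial quotients in $\Z[x]$. This
solves a problem of Cohn. The seven congruence classes found by Mc Laughlin are
the only ones, even if constant partial quotients are allowed.

For $d\geq3$ the question is decided by the factors with $n\leq 4d$, a bound
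which is best possible up to the constant. We also show that, for $d\geq 3$, the
product is transcendental at every integer whose orbit is infinite and avoids
$0$ and $-1$.
\end{abstract}

\maketitle

\section{Introduction}

A continued fraction is called \emph{specializable} if its partial quotients lie
in $\Z[x]$. Substituting an integer for $x$, and then removing zero and negative
terms, turns such an expansion into the regular continued fraction of a real
number. The best known example is $\sum_{n\geq0}x^{-2^n}$, treated by
Kmo\v{s}ek and by Shallit \cite{S79}. Mend\`es France and van der Poorten
\cite{MP91} found infinite products with the same property.

Let $f\in\Z[x]$ have degree $d\geq2$, and put $f_0=x$, $f_{n+1}=f(f_n)$. Cohn
\cite{C96} proved that $\sum_{n\geq0}1/f_n$ has a specializable expansion exactly
when $f$ satisfies one of fourteen congruences. He asked for the corresponding
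classification for
\begin{equation}\label{prod}
\prod_{n=0}^{\infty}\left(1+\frac1{f_n(x)}\right),
\end{equation}
and gave one class of examples.

Mc Laughlin \cite{McL} extended this to seven congruence classes for $d\geq3$. He
also listed, with an outline of the computation, the four quadratics for which
the regular expansion can be specializable. Whether there are further classes
was left open. The obstacle is that, in contrast to Cohn's series, no fixed number
of factors rules out all the other polynomials: for $f=2x+x^2+(-x)^d$ the
product over $n\leq d$ is still specializable \cite[Proposition 1]{McL}.

In this paper we prove that there are no further classes (Theorem \ref{t1}). We
show in addition that, outside the seven classes, the product over $n\leq4d$
already fails to be specializable. In degree two it matters whether constant partial
quotients are allowed, as they are in \cite{C96}, and we settle both versions of
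the problem (Theorem \ref{t2}). Lastly, Theorem \ref{t3} answers a question on
transcendence asked in \cite[Section 5]{McL}. No machine computation is needed.

The proof uses the functional equation of \eqref{prod}, which sends convergents
to convergents. This device is familiar for Mahler functions, for instance from
the work of Badziahin \cite{B17,B18}. The effect of a rational factor on a
continued fraction has been studied by Raney \cite{R73} and, for Laurent series,
by Malagoli \cite{M17}, among others. Here it forces two particular values attached to
every convergent to lie in $\{0,\pm1\}$. We follow these values along the orbits of
$0$ and $-1$ until one of them is too large.

\section{Some Preliminary Lemmas}

Notation: We write $\Pi_n=\prod_{i=0}^n(1+1/f_i)$, with $\Pi_{-1}=1$, and
$\Pi_\infty\in\Q((1/x))$ for the product \eqref{prod}. For any function $h$ of $x$,
$h(f)$ is the result of substituting $f$ for $x$. Thus
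\begin{equation}\label{fe}
\Pi_{n+1}=\frac{x+1}{x}\,\Pi_n(f),\qquad
\Pi_\infty=\frac{x+1}{x}\,\Pi_\infty(f).
\end{equation}

The \emph{regular} expansion of $\xi\in\Q((1/x))$ is the one whose partial quotients
lie in $\Q[x]$ and, after the first, are non-constant. The regular expansions of
$\Pi_n$ and $\Pi_\infty$ are denoted by $S_n$ and $S_\infty$. We call $\xi$
\emph{weakly specializable} if it is the value of some finite or convergent infinite
continued fraction with partial quotients in $\Z[x]$, constants being allowed. This
property is preserved by $\xi\mapsto-\xi$, $\xi\mapsto1/\xi$ and
$\xi\mapsto\xi+g$ for $g\in\Z[x]$.

A \emph{convergent} always means a convergent of the regular expansion. We identify
a fraction with the vector $v=(p_v,q_v)$ formed by its numerator and denominator,
taken coprime in $\Z[x]$. This vector is unique up to sign. The list of convergents
starts with $\infty=(1,0)$, and consecutive convergents are called \emph{adjacent}.
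We use the following standard facts.

\begin{itemize}
\item[(F1)] A reduced fraction $p/q$ is a convergent of $\xi$ if and only if
$\deg(\xi-p/q)<-2\deg q$. The degree of $\xi-p/q$ strictly decreases along the
convergents.
\item[(F2)] Two convergents $v,v'$ are adjacent if and only if $\det(v,v')$ is a
non-zero constant.
\item[(F3)] Let $v$ precede $v'$ among the convergents. Suppose $v'=Ay+Bv$, where
$A,B\in\Q[x]$, $y\in\Q[x]^2$, $\deg B<\deg A$ and $\det(v,y)$ is a non-zero constant.
Then $y$ represents the successor of $v$.
\end{itemize}

To see (F3), note that the recurrences give such a relation $v'=A_0y_0+B_0v$ with
$y_0$ the successor of $v$. Both $A$ and $A_0$ are constant multiples of
$\det(v,v')$, so after scaling $A=A_0$. Then $A$ divides $B-B_0$, whence $B=B_0$ and
$y=y_0$.

\begin{lemma}\label{l1}
Let $v,v'$ be adjacent convergents of a weakly specializable $\xi$. Then
\begin{equation}\label{link}
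v,v'\in\Z u+\Z u'\quad\text{for some basis $u,u'$ of the $\Z[x]$-module }\Z[x]^2.
\end{equation}
Consequently there are a basis $v,y$ of $\Z[x]^2$ and integers $a,b$ with
$v'=av+by$. In particular $p_v$ and $q_v$ generate the unit ideal of $\Z[x]$.
\end{lemma}

\begin{proof}
The consequence follows from \eqref{link} on completing $v$ to a $\Z$-basis $v,y$ of
$\Z u+\Z u'$.

Take an expansion of $\xi$ with partial quotients in $\Z[x]$. We show by induction
that \eqref{link} holds for the adjacent convergents of each of its truncations.
Let $w,w'$ be successive truncations, so that $\det(w,w')=\pm1$. If $w=\infty$, then
$w'$ is a polynomial over $\Z$ and the assertion is clear.

Otherwise let $[a_0;\dots,a_n]$ be the regular expansion of $w$. By induction its
penultimate convergent is $w^-=aw+by$, with $w,y$ a basis, $a,b\in\Z$ and $b\neq0$.
Now $w'=\pm(y+gw)$ for some $g\in\Z[x]$. Hence $w'=[a_0;\dots,a_n,h]$, where $h$ is
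$bg-a$ times a non-zero rational number.

If $g$ is not constant, this expansion is regular, and the only new pair is the
basis $w,w'$. If $g$ is constant, then either $h=0$ and $w'=\pm w^-$, or the regular
expansion of $w'$ is $[a_0;\dots,a_n+1/h]$. In the last case the only new pair is
$w^-,w'$, and it lies in $\Z w+\Z y$. This completes the induction.

Finally, by (F1) and (F2), $v$ and $v'$ are adjacent convergents of any truncation
close enough to $\xi$.
\end{proof}

The next lemma is a form of an observation in \cite[Section 7]{C96}.

\begin{lemma}\label{l2}
Let $\xi=g+P/Q+\theta$ be weakly specializable, where $g\in\Z[x]$, $P$ and $Q$ are
coprime integers, and $\theta\neq0$ has negative degree and leading coefficient
$\ell$. Then $1/(Q^2\ell)\in\Z$.
\end{lemma}

\begin{proof}
We may take $g=0$. By Lemma \ref{l1} the convergent after $(P,Q)$ is
$(p,q)=a(P,Q)+b(y_1,y_2)$, with $Py_2-Qy_1=\pm1$. Here $y_2$ is not constant, so $Q$
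divides its leading coefficient. The series $\theta$ has the same leading term as
$p/q-P/Q=\pm b/(Qq)$, and hence as $\pm1/(Qy_2)$.
\end{proof}

We also need the symmetry in \cite[Lemma 4]{McL}.

\begin{lemma}\label{l3}
For $0\leq n\leq\infty$, replacing $f$ by $\tilde f(x)=-1-f(-1-x)$ does not affect
the weak specializability of $\Pi_n$.
\end{lemma}

\begin{proof}
We have $\tilde f_i(x)=-1-f_i(-1-x)$, so the new product is $1/\Pi_n(-1-x)$.
\end{proof}

For the rest of this section let $d\geq3$. For $v=(p,q)$ define
\begin{equation}\label{T}
s(v)=p(f(0)),\qquad t(v)=q(f(-1)),\qquad
Tv=\frac{\bigl((x+1)\,p(f),\ x\,q(f)\bigr)}{x^i(x+1)^j}.
\end{equation}
Here $i=1$ if $s(v)=0$, and $i=0$ otherwise. Likewise $j=1$ if $t(v)=0$, and $j=0$
otherwise. The entries of $Tv$ lie in $\Z[x]$ and have no common zero. If $p$ and $q$
generate the unit ideal, then the ideal generated by the entries of $Tv$ contains
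$x(x+1)$, so they are coprime in $\Z[x]$.

The map $T$ fixes $\infty$. If $v=(p,q)$ is a finite convergent of $\Pi_\infty$, then
\eqref{fe} gives
\[
\deg(\Pi_\infty-Tv)=d\deg(\Pi_\infty-v)\leq-d(2\deg q+1)<-2(d\deg q+1).
\]
So $T$ sends convergents to convergents. In particular each $\Pi_n=T^{n+1}(1,1)$ is a
convergent, and $S_\infty$ is infinite. The same formula shows that $T$ preserves the
order of the convergents and moves each finite one to a later one. The \emph{level}
of a convergent is the least $n\geq-1$ such that it comes no later than $\Pi_n$.

\begin{lemma}\label{l4}
Let $n\geq0$, and suppose that $\Pi_n$ or $\Pi_\infty$ is weakly specializable. Let
$v,v'$ be adjacent convergents of $\Pi_\infty$ of level less than $n$, with values
$s,t$ and $s',t'$. Then $\det(v,v')=\pm1$ and
\begin{gather}
s,t,s',t'\in\{0,\pm1\},\label{small}\\
ss'tt'\neq-1.\label{sign}
\end{gather}
Let $m$ be the monic divisor of $x(x+1)$ which contains $x$ exactly when $ss'\neq0$,
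and contains $x+1$ exactly when $tt'\neq0$. If $m=1$, then $Tv$ and $Tv'$ are
adjacent. Otherwise exactly one convergent lies between them, namely
\begin{equation}\label{insert}
Y=\frac{Tv'-c\,Tv}{m},
\end{equation}
where $c=\pm1$ is the sign which makes the division exact.
\end{lemma}

\begin{proof}
Under either hypothesis Lemma \ref{l1} applies to all convergents of level at most
$n$. Let $v$ precede $v'$, put $V=Tv$, $V'=Tv'$, and assume for the moment that
$\det(v,v')=\pm1$.

If $s\neq0$ then $V(0)=(s,0)$, and if $t\neq0$ then $V(-1)=(0,\pm t)$. The entries of
$V$ generate the unit ideal, and the same holds for $V'$. This gives \eqref{small}.
Since $s,s'$ are not both zero, and neither are $t,t'$, we have $\det(V,V')=\pm m$.
When $m=x(x+1)$ we have $V'(0)=ss'V(0)$ and $V'(-1)=tt'V(-1)$.

Suppose $ss'tt'=-1$, and put $c=ss'$. Then
\[
V'=x(x+1)Y+c(2x+1)V,
\]
where $V,Y$ is a basis of $\Z[x]^2$. Put $Z=4cV+(2x+1)Y$, so that
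$4V'=(2x+1)Z-Y$. By (F3), $Y$ is the successor of $V$ and $Z$ is the successor of $Y$.
The entries of $Z$ are coprime and $\det(Y,Z)=\pm4$. So Lemma \ref{l1} gives
$Z\equiv aY\pmod 4$ for an integer $a$. This says that $2x+1\equiv a\pmod4$, which is
false. Hence \eqref{sign} holds.

It follows that, if $m\neq1$, then $V'\equiv cV\pmod m$ for a sign $c$. The vector
\eqref{insert} is the successor of $V$ by (F3), and $\det(V,Y)$ and $\det(Y,V')$ are
$\pm1$. Together with (F2), this proves the description of the convergents from $V$ to
$V'$. It also shows that adjacent ones among them have determinant $\pm1$.

The first pair $(1,0),(1,1)$ has determinant $1$. Every later pair lies between the
images under $T$ of an earlier pair. So the assumption $\det(v,v')=\pm1$ holds by
induction.
\end{proof}

\section{Specializability of $S_\infty$ for polynomials of degree greater than two}

\begin{theorem}\label{t1}
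Let $f\in\Z[x]$ have degree $d\geq3$. The following are equivalent.
\begin{itemize}
\item[(a)] $S_\infty$ is specializable.
\item[(b)] $\Pi_\infty$ is weakly specializable.
\item[(c)] $\Pi_{4d}$ is weakly specializable.
\item[(d)] $f$ satisfies one of the congruences
\begin{align*}
&\mathrm{(i)}& f&\equiv0&&\bmod x^2(x+1),\\
&\mathrm{(ii)}& f&\equiv-x-1&&\bmod x(x+1),\\
&\mathrm{(iii)}& f&\equiv-1&&\bmod x(x+1)^2,\\
&\mathrm{(iv)}& f&\equiv2x^2-1&&\bmod x(x^2-1),\\
&\mathrm{(v)}& f&\equiv-2(x+1)^2&&\bmod x(x+1)(x+2),\\
&\mathrm{(vi)}& f&\equiv x^2&&\bmod x^2(x^2-1),\\
&\mathrm{(vii)}& f&\equiv-x^2-2x-2&&\bmod x(x+1)^2(x+2).
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
That (d) implies (a) is Theorem 1 of \cite{McL}, and (a) clearly implies (b) and (c).
We assume (b) and prove (d). At the end we check that only levels below $4d$ have been
used, so that the same argument works under (c).

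The adjacent convergents $(1,1)$ and $(x+1,x)$ have $(s,t)=(1,1)$ and
$(s,t)=(f(0)+1,f(-1))$. By \eqref{small} and \eqref{sign}, the pair $(f(0),f(-1))$ is
one of
\[
(-1,0);\qquad(0,0),\ (-1,-1);\qquad(-1,1),\ (-2,0);\qquad(0,1),\ (-2,-1).
\]
The first gives (ii). The symmetry of Lemma \ref{l3} exchanges the two members of each
remaining group. It also exchanges (i) with (iii), (iv) with (v), and (vi) with (vii).
So we need only consider $(0,0)$, $(-1,1)$ and $(0,1)$.

In the last two of these, $t(T(x+1,x))=f(1)$. This number is odd because $f(-1)=1$, so
$f(1)=\pm1$. If $f(0)=-1$ and $f(\pm1)=1$, we have (iv). Four cases remain.

\vspace{10pt}

\noindent\textbf{Case 1: $f(0)=f(-1)=0$.}
Here $(s(v),t(v))=v(0)$. Let $\mathcal R$ be the set of quotients $\pm p_N/p_P$, where
$N$ and $P$ are adjacent convergents and $t(P)=0$. For such a pair $s(P)=\pm1$ and
$t(N)\neq0$. So every $\rho\in\mathcal R$ has $\rho(0)\in\{0,\pm1\}$. Define
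\begin{equation}\label{K1}
K\rho=\frac{(x+1)\rho(f)-\rho(0)}{x},\qquad
K^*\rho=\frac1x\left(1-\frac{\rho(0)}{(x+1)\rho(f)}\right),
\end{equation}
the second only when $\rho(0)\neq0$.

The set $\mathcal R$ is closed under $K$ and $K^*$. Indeed, let $\rho=p_N/p_P$. Then
$p_{TP}=p_P(f)$ and $t(TP)=0$. If $\rho(0)=0$, then $TN$ is adjacent to $TP$ and
$p_{TN}/p_{TP}=K\rho$. If $\rho(0)\neq0$, then $t(TN)=0$ as well. The convergent
$Y=(TN-\rho(0)TP)/x$ between them gives $p_Y/p_{TP}=K\rho$ and $p_Y/p_{TN}=K^*\rho$.

The operator $K$ is linear on the rational functions regular at $0$, and $K1=1$. Put
$\lambda=f'(0)$. If $\delta=cx^j+O(x^{j+1})$, then $(K^i\delta)(0)=0$ for $i<j$, and
\begin{equation}\label{it1}
K^j\delta=\Pi_{j-1}\,\delta(f_j),\qquad (K^j\delta)(0)=\lambda^{j(j+1)/2}c.
\end{equation}

The pair $(1,1),(x+1,x)$ shows that $1/(x+1)\in\mathcal R$. Applying $-K$ and $-K^*$, we
find that $\mathcal R$ contains
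\[
\rho_0=\frac{f-x}{x(1+f)},\qquad\sigma_0=\frac{f-x}{x(1+x)}.
\]
Both have the value $\lambda-1$ at $0$, so $\lambda\in\{0,1,2\}$. If $\lambda=0$ we have
(i).

Let $\lambda=2$. Since $d\geq3$, we can write $f=2x+x^2+cx^k+O(x^{k+1})$ with $c\neq0$ and
$2\leq k\leq d$. Then $\sigma_0=1+cx^{k-1}+O(x^k)$, so
\[
(K^{k-1}\sigma_0)(0)=1+2^{k(k-1)/2}c.
\]
This forces $k=2$ and $c=-1$. But then $\rho_0=1-2x+O(x^2)$ and $(K\rho_0)(0)=-3$, a
contradiction.

Let $\lambda=1$, and write $f=x+cx^k+O(x^{k+1})$ with $c\neq0$ and $2\leq k\leq d$. The
elements $\rho=K^{k-1}\rho_0$ and $\sigma=K^{k-1}\sigma_0$ both have the value $c$ at $0$,
so $c=\pm1$. From $1/\rho_0-1/\sigma_0=x$ and \eqref{it1} we get
$1/\rho-1/\sigma=f_{k-1}/\Pi_{k-2}$. Hence
\[
K^*\sigma-K^*\rho=c\Delta,\qquad\text{where }\Delta=\frac{f_k}{x^2\,\Pi_{k-1}}.
\]
As $\Delta$ is a difference of two elements of $\mathcal R$, we have $|(K^j\Delta)(0)|\leq2$
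for every $j$.

Now $\Delta$ has order $k-1$ at $0$, and $f_j=x(1+jcx^{k-1}+O(x^k))$. So \eqref{it1} gives
\[
K^{k-1}\Delta=\prod_{j=0}^{k-1}\frac{f_{j+k}}{f_j}\cdot
\frac{\prod_{j=0}^{k-2}(1+f_j)}{\prod_{j=k-1}^{2k-2}(1+f_j)}
=\frac1{1+x}+k^2cx^{k-1}+O(x^k).
\]
The function $K^{k-1}(1/(1+x))=-K^{k-2}\rho_0$ vanishes at $0$. Therefore
$(K^{2k-2}\Delta)(0)=k^2c$, a contradiction since $k^2\geq4$.

\vspace{10pt}

\noindent\textbf{Case 2: $f(0)=-1$, $f(-1)=1$, $f(1)=-1$.}
We show that this case cannot occur. Put $\alpha=f'(1)$ and $\beta=f'(-1)$. Writing
$f+x=(x^2-1)g$ gives $\alpha=2g(1)-1$ and $\beta=-2g(-1)-1$. Thus
\begin{equation}\label{ab}
\alpha\text{ and }\beta\text{ are odd},\qquad\alpha\equiv\beta\pmod4.
\end{equation}

Here $s(v)=p_v(-1)$ and $t(v)=q_v(1)$. Let $\mathcal O$ be the ring of rational functions
regular at $\pm1$. Let $\mathcal R$ now be the set of quotients $\pm q_N/q_Q$, where $N$ and
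$Q$ are adjacent convergents and $s(Q)=0$. For such a pair $s(N)\neq0$ and
$q_Q(-1)=\pm1$. So $t(Q)$ is odd, and equals $\pm1$. Thus $\mathcal R\subset\mathcal O$, and
$\rho(1)\in\{0,\pm1\}$ for $\rho\in\mathcal R$. In this case we define
\[
K\rho=\frac{x\rho(f)+\rho(1)}{x+1},\qquad
K^*\rho=\frac1{x+1}\left(1+\frac{\rho(1)}{x\rho(f)}\right),
\]
the second only when $\rho(1)\neq0$.

Again $\mathcal R$ is closed under $K$ and $K^*$. Let $\rho=q_N/q_Q$. Then $q_{TQ}=q_Q(f)$
and $s(TQ)=0$. If $\rho(1)=0$, then $TN$ is adjacent to $TQ$ and $q_{TN}/q_{TQ}=K\rho$.
Otherwise $s(TN)=0$, and $Y=(TN+\rho(1)TQ)/(x+1)$ gives $q_Y/q_{TQ}=K\rho$ and
$q_Y/q_{TN}=K^*\rho$.

The operator $K$ is linear on $\mathcal O$, and $K1=1$. For $\delta\in\mathcal O$ put
\[
\nu(\delta)=\min(2\ord_1\delta,\ 2\ord_{-1}\delta+1).
\]
Since $\alpha\beta\neq0$, we have $\nu(K\delta)=\nu(\delta)-1$ whenever $\nu(\delta)\geq1$. Hence
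\begin{equation}\label{it2}
K^j\delta=\frac{\delta(f_j)}{\Pi_{j-1}}\qquad(0\leq j\leq\nu(\delta)).
\end{equation}
Moreover $(K^j\delta)(1)$ is zero for $j<\nu(\delta)$ and non-zero for $j=\nu(\delta)$.

The pair $(1,1),(x+1,x)$ gives $1/x\in\mathcal R$. With $w=(f+x)/(x+1)$ we have
$K(1/x)=w/f$ and $K^*(1/x)=w/x$. Put
\[
n=\nu(w)\geq1,\qquad k=\lceil n/2\rceil,\qquad \rho=K^n(w/f),\qquad\sigma=K^n(w/x).
\]
By \eqref{it2}, $\sigma=\rho f_{n+1}/f_n$, so that $\sigma(1)=-\rho(1)=\pm1$. Also
$1/\rho+1/\sigma=f_n\Pi_n$. Therefore
\[
K^*\rho-K^*\sigma=\rho(1)\Delta,\qquad\text{where }\Delta=\frac{f_{n+1}\,\Pi_n(f)}{x(x+1)},
\]
and so
\begin{equation}\label{two}
|(K^j\Delta)(1)|\leq2\qquad(j\geq0).
\end{equation}

The factor $1+1/f_i$ has a simple zero at $(-1)^{i+1}$ and the value $2$ at $(-1)^i$. Hence
$\ord_1\Delta=\lfloor n/2\rfloor+1$, $\ord_{-1}\Delta=k-1$ and $\nu(\Delta)=2k-1$. By
\eqref{it2},
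\begin{equation}\label{theta}
K^{2k-1}\Delta=\frac{\Theta}{f_{2k-1}^2}\times
\begin{cases}f_{4k-1},&n\text{ odd},\\ 1+f_{4k},&n\text{ even},\end{cases}
\qquad\Theta=\frac{\Pi_{2k-1}(f_{2k})}{\Pi_{2k-1}}.
\end{equation}
Now $\Pi_{2k-1}$ is $(x^2-1)^k$ times a unit of $\mathcal O$, so
$\Theta(1)=(\alpha\beta)^{k^2}$. From \eqref{two} and \eqref{ab} we conclude that
$\alpha=\beta=\pm1$.

\vspace{5pt}

\emph{Suppose $\alpha=\beta=-1$.} Then $(x^2-1)^2$ divides $f+x$, so $n\geq3$ and $k\geq2$.
The identity $f_2(f)-f=f(f_2)-f(x)$ shows that $f_2-x$ has the same order $\kappa$ at $1$ and
at $-1$. Thus
\[
f_2-x=(x^2-1)^\kappa\gamma,\qquad \gamma\in\Z[x],\quad\gamma(\pm1)\neq0,\quad\kappa\geq2.
\]
It follows that $f_{2k}\equiv x+k(x^2-1)^\kappa\gamma$ modulo $(x^2-1)^{\kappa+1}$. Hence, in
$\mathcal O$,
\[
\Theta\equiv\left(\frac{f_{2k}^2-1}{x^2-1}\right)^k\equiv1+2k^2x\gamma\,(x^2-1)^{\kappa-1}
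\pmod{(x^2-1)^\kappa}.
\]
If $n$ is even, then $f+x$ has order $k$ at $1$ and larger order at $-1$. In that event
$f_2-x=(f_2+f)-(f+x)$ shows that $\kappa=k$, and so $f\equiv-x$ modulo $(x^2-1)^\kappa$.

Put $h=1/f$ if $n$ is odd, and $h=(1+x)/x^2$ if $n$ is even. Then \eqref{theta} becomes
\[
K^{2k-1}\Delta=h+\delta,\qquad\delta=(x^2-1)^{\kappa-1}\eta,
\]
where $\eta\in\mathcal O$ and $\eta(1)=2k^2\gamma(1)h(1)$.

We claim that $(K^{2\kappa-2}h)(1)=0$. If $n$ is odd, then $Kh=(x-f_2)/((x+1)f_2)$, so
$\nu(Kh)=2\kappa-1$. If $n$ is even, then
\[
(x+1)\left(Kh-\frac1x\right)=\frac{x(1+f)}{f^2}+1-\frac1x\equiv0\pmod{(x^2-1)^\kappa}.
\]
Thus $\nu(Kh-1/x)\geq2\kappa-1$, while $\nu(K(1/x))=n=2\kappa$. For both parities we obtain
$\nu(K^2h)\geq2\kappa-2$, which proves the claim.

On the other hand $\nu(\delta)=2\kappa-2$, and $\Pi_{2\kappa-3}\sim(2(x-1))^{\kappa-1}$ as
$x\to1$. So \eqref{it2} gives $(K^{2\kappa-2}\delta)(1)=\eta(1)$. Since
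$|\eta(1)|\geq2k^2\geq8$, this contradicts \eqref{two}.

\vspace{5pt}

\emph{Suppose $\alpha=\beta=1$.} Then $w(-1)=2$ and $n=1$. Put $e=xf+1$, and let $(x^2-1)^j$ be
the highest power of $x^2-1$ dividing $e$. We have $j\geq2$, and
\[
\delta:=\rho-1=\frac{x(f+f_2)}{(x+1)(f+1)f_2}-1=\frac{(1-f_2)\,e-e(f)}{(x+1)(f+1)f_2}.
\]
The last numerator is divisible by $(x^2-1)^j$. It has order exactly $j$ at $1$ if
$\ord_{-1}e=j$, and order exactly $j$ at $-1$ otherwise. Hence $\mu=\nu(\delta)$ is $2j-2$ or
$2j-1$. In particular $\rho(1)=1$ and $\sigma(1)=-1$.

Modulo $(x^2-1)^j$ we have $f\equiv f_3\equiv-1/x$, $f_2\equiv x$ and $\delta(f)^2\equiv0$.
Therefore
\[
(x+1)K^*\sigma=1-\frac{f_2}{xf_3\,\rho(f)}\equiv1+x-x\,\delta(f).
\]
So $\mathcal R$ contains both
\[
K\rho=1+K\delta\qquad\text{and}\qquad K^*\sigma=1-K\delta+\delta_1,
\]
where $\nu(\delta_1)\geq2j-1\geq\mu$. Apply $K^{\mu-1}$ and put $x=1$. This gives the two values
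$1\pm(K^\mu\delta)(1)$. One of them exceeds $1$, a contradiction.

\vspace{10pt}

In the two remaining cases $f(0)=0$ and $f(-1)=1$, so that $s(v)=p_v(0)$ and $t(v)=q_v(1)$.
Put $\lambda=f'(0)$ and
\[
X_n=T^{n+1}(1,1)=\Bigl(\prod_{i=0}^n(1+f_i),\ \prod_{i=0}^nf_i\Bigr).
\]
The convergent between $X_0$ and $X_1$ is
\[
W=\frac{X_1-X_0}{x(x+1)}=\left(\frac fx,\ \frac{f-1}{x+1}\right).
\]

\vspace{5pt}

\noindent\textbf{Case 3: $f(0)=0$, $f(-1)=f(1)=1$.}
Here $s(W)=\lambda$ and $t(W)=0$. If $\lambda=0$ we have (vi). So suppose $\lambda=\pm1$, and
write
\[
u=\lambda f/x=1+u_1x+u_2x^2+\cdots.
\]
The map $T$ preserves $t$, and it preserves $s$ when $s\neq0$.

Let $\mathcal R$ be the set of quotients $p_N/p_P$, with $N,P$ adjacent, $s(P)=1$ and $t(P)=0$. As
in Case 1, $\mathcal R$ is closed under the operator $K$ of \eqref{K1}, and its elements have
values in $\{0,\pm1\}$ at $0$. Furthermore
\begin{equation}\label{pos}
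\rho\in\mathcal R,\ \rho(0)=1\quad\Longrightarrow\quad(K\rho)(0)\in\{0,1\}.
\end{equation}
This is \eqref{sign} for the adjacent convergents $TN$ and $(TN-TP)/x$. They have the same
non-zero $t$, and their values of $s$ are $1$ and $(K\rho)(0)$.

Taking $P=\lambda W$ and $N=X_0,X_1$, we obtain the elements $\rho=(1+x)/u$ and
$\sigma=(1+x)(1+f)/u$ of $\mathcal R$. Their difference $\Delta=\sigma-\rho=\lambda x(1+x)$
satisfies
\[
K\Delta=(1+x)(1+f)u,\qquad |(K^j\Delta)(0)|\leq2\quad(j\geq0).
\]
Since $(K\Delta)(0)=1$, \eqref{pos} forces $0=(K\rho)(0)=1+\lambda(1-u_1)$. So $u_1=1+\lambda$. If
$\lambda=1$, then $K\Delta=1+4x+O(x^2)$ and $(K^2\Delta)(0)=5$, which is impossible.

Hence $\lambda=-1$ and $u_1=0$. Now $K\Delta=1+(u_2-1)x^2+O(x^3)$, so $(K^3\Delta)(0)=2-u_2$.
Therefore $u_2\geq0$. The convergent $Y=(X_1-TP)/x$ is adjacent to $X_1$, and it has $t(Y)=1$ and
\[
p_Y=\frac{(1+x)(1+f)-u(f)}x=-(1+u_2)x+O(x^2).
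\]
Thus $s(TY)=1+u_2$. At $x=-1$ the vectors $X_2$ and $TY$ equal $(0,-1)$ and $(0,1)$. So the
convergent between them is $(X_2+TY)/(x+1)$. It has $s=2+u_2\geq2$, a contradiction.

\vspace{10pt}

\noindent\textbf{Case 4: $f(0)=0$, $f(-1)=1$, $f(1)=-1$.}
This case cannot occur either. The values of $(s,t)$ for $X_0,W,X_1$ are $(1,1)$, $(\lambda,-1)$,
$(1,-1)$. By \eqref{small} and \eqref{sign}, $\lambda=0$. Consequently $s(Tv)=s(v)$ for all $v$.

Put $r(v)=q_v(-1)$, so that $r(v)\equiv t(v)\pmod2$. By \eqref{T}, $t(Tv)=r(v)$ if $t(v)\neq0$,
and $t(Tv)=r(v)/2$ if $t(v)=0$. Hence
\begin{equation}\label{r1}
r(v)=\pm1\ \text{ if }t(v)\neq0,\qquad r(v)\in\{0,\pm2\}\ \text{ if }t(v)=0.
\end{equation}
Moreover, for adjacent convergents $U$ and $P$,
\begin{equation}\label{r2}
s(U)=s(P)=1,\ t(P)=0\quad\Longrightarrow\quad r(P)\in\{0,2r(U)\},
\end{equation}
because the convergent $(TU-TP)/x$ has $t=r(U)-r(P)/2$.

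Write
\[
f(1+y)=-1+\alpha y+ay^2+\cdots,\qquad f(-1+y)=1+\beta y+by^2+\cdots.
\]
Then $\beta=r(W)=\pm1$. We have $q_{TW}=(f_2-1)/(f+1)$. By Lemma \ref{l4}, the convergents
$X_1,A,TW,B,X_2$ are consecutive, where
\[
A=\frac{X_1-TW}{x+1},\qquad B=\frac{X_2+TW}{x+1}.
\]
Differentiating the numerators at $-1$ gives
\[
r(A)=1-\beta-\frac{\beta(\alpha+1)}2,\qquad r(B)=-1+\beta-\alpha\beta+\frac{\beta(\alpha+1)}2.
\]
If $\beta=-1$, then $r(A)-r(B)=5$, contrary to \eqref{r1}. So $\beta=1$, and direct calculation
gives the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
v&X_1&A&TW&B&X_2\\ \hline
s(v)&1&1&0&1&1\\
t(v)&-1&-1&1&0&-1\\
r(v)&-1&-(\alpha+1)/2&-1&(1-\alpha)/2&1\\
q_v'(1)&\alpha-1&\alpha(1-b)/2&\alpha b&(\alpha b-1)/2&-1
\end{array}
\]
From $r(A)=\pm1$ we get $\alpha\in\{1,-3\}$.

A second application of Lemma \ref{l4} produces the convergents
\[
C=\frac{TA-X_2}{x(x+1)},\qquad D=\frac{TA-T^2W}{x+1},\qquad E=\frac{X_3-TB}{x}.
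\]
Here $q_{TA}=xq_A(f)$, $q_{T^2W}=q_{TW}(f)$ and $q_{TB}=xq_B(f)/(x+1)$. Both $TA$ and $X_3$ have
$s=r=1$. Using $\lambda=0$ and the table, we find $s(D)=s(E)=1$ and
\[
t(E)=\frac{\alpha+3}4,\qquad r(E)=-\frac{1+\alpha b}2.
\]
If $\alpha=-3$, then \eqref{r2} for $X_3,E$ gives $3b\in\{1,5\}$, which is impossible. So
$\alpha=1$, and \eqref{r1} for $E$ gives $b\in\{1,-3\}$. Now $t(D)=0$ and
\[
r(D)=t(A)-q_A'(1)-q_{TW}'(1)=-\frac{3+b}2.
\]
Then \eqref{r2} for $TA,D$ gives $b\in\{-3,-7\}$. Hence $b=-3$.

With $x=-1+y$ we now have, modulo $y^3$,
\[
q_{X_1}\equiv-1+4y^2,\quad q_{TW}\equiv-1+y+\frac{a-7}2y^2,\quad q_{X_2}\equiv1-y-(a+1)y^2.
\]
Therefore
\[
q_A-q_{X_1}=\frac{15-a}2\,y+O(y^2),\qquad q_B=-\frac{a+9}2\,y+O(y^2).
\]
Since $q_C=(q_A(f)-q_{X_1}(f))/(x+1)$, it follows that $t(C)=t(TB)=0$ and
\[
q_C'(1)=\frac{15-a}4,\qquad q_{TB}'(1)=-\frac{a+9}4.
\]
These two numbers differ by $6$. But $t(v)=0$ implies $|q_v'(1)|=|r(Tv)|\leq2$, by \eqref{T} and
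\eqref{r1}. This contradiction completes the proof that (b) implies (d).

\vspace{10pt}

It remains to count levels. The initial pair $(1,1),(x+1,x)$ has level at most $0$. Each use of
$T$, of \eqref{insert}, of $K$ or of $K^*$ raises the level by at most one. Case 1 uses levels up
to $3k-1\leq3d-1$, and Cases 3 and 4 use levels up to $5$.

In Case 2 we have $n\leq\ord_1w+\ord_{-1}w\leq d-1$, and so $2k\leq d$. The proof that
$\alpha=\beta=\pm1$ uses levels up to $n+2k+1\leq2d$. The case $\alpha=\beta=1$ uses levels up to
$\mu+2\leq2j+1\leq d+2$. The case $\alpha=\beta=-1$ uses levels up to $n+2k+2\kappa-1$, which is
less than $4d$ provided that $\kappa\leq d$.

For this last inequality we use a theorem of Fatou \cite[\S10]{Mi}: a fixed point of multiplicity
$\kappa\geq2$ of a polynomial of degree at least two has $\kappa-1$ disjoint, forward invariant
immediate basins, and each contains a critical point. Apply this to the fixed point $1$ of $f_2$.
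Each basin then contains $z$ or $f(z)$ for some critical point $z$ of $f$. The points $z$ and $f(z)$
cannot both tend to $1$ under iteration of $f_2$, since $f(1)=-1$. Hence $\kappa-1\leq d-1$.

Thus Lemma \ref{l4} with $n=4d$ covers every step, and (c) implies (d).
\end{proof}

Remark: The index $4d$ in (c) cannot be lowered to $d$. The polynomial $2x+x^2+(-x)^d$ satisfies
none of (i)--(vii), but $S_d$ is specializable for it, by \cite[Proposition 1]{McL}.

\section{The Degree Two Case}

When $d=2$ the map $T$ need not preserve convergents. Instead we apply \eqref{fe} to the first few
complete quotients.

\begin{theorem}\label{t2}
Let $f\in\Z[x]$ have degree two. Then $\Pi_\infty$ is weakly specializable if and only if $f$
satisfies one of the congruences of Theorem \ref{t1}, that is, if and only if $f$ is one of
\[
ax(x+1)-x-1\ \ (a\neq0),\quad 2x^2-1,\quad-2(x+1)^2,\quad x^2,\quad-x^2-2x-2.
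\]
The regular expansion $S_\infty$ is specializable if and only if, in addition, the leading
coefficient of $f$ is $\pm1$.
\end{theorem}

\begin{proof}
All expansions in this proof are at $x=\infty$. Put $s=f(0)+1$ and $t=f(-1)$, so that
\[
f=ax(x+1)+(s-t-1)x+s-1.
\]
Since $\Pi_\infty-\Pi_0$ has leading term $1/(ax^2)$, we can write $\Pi_\infty=[1;x,-a-\eta]$ with
$\deg\eta<0$. Then \eqref{fe} becomes
\begin{equation}\label{eta}
x(x+1)\,\eta=(s-t)x+s-\frac1{a+\eta(f)}.
\end{equation}
The expansion $S_\infty$ begins with $[1;x-1/a]$, so it can be specializable only if $a=\pm1$.

We first treat the polynomials in the list. For $x^2$ and $-x^2-2x-2$ we have $s=t=a=\pm1$.
Comparing degrees in \eqref{eta} shows that $\eta=0$, so $S_\infty=[1;x-a]$.

For $2x^2-1$, the unique solution of \eqref{fe} of the form $1+O(1/x)$ is the classical one,
\[
\Pi_\infty=\sqrt{\frac{x+1}{x-1}}=[1;x-1,2,x-1,2,\dots].
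\]
Lemma \ref{l3} then deals with $-2(x+1)^2$.

For $ax(x+1)-x-1$ we have $s=t=0$. Put $m_j=f_j(f_j+1)$, $c_0=1$ and $c_{j+1}=m_j/c_j$. Since $m_j$
divides $m_{j+1}$ and $c_{j+2}=c_jm_{j+1}/m_j$, each $c_j$ with $j\geq1$ is a non-constant element
of $\Z[x]$. By \eqref{eta}, the series $\zeta_j=c_j(a+\eta(f_j))$ satisfy
$\zeta_j=ac_j-1/\zeta_{j+1}$. So, as for $d\geq3$ in \cite{McL},
\[
\Pi_\infty=[1;x,-a,ac_1,-ac_2,ac_3,\dots].
\]
If $a=\pm1$, this gives $S_\infty=[1;x-a,a-ac_1,ac_2,-ac_3,\dots]$.

\vspace{10pt}

Conversely, suppose that $\Pi_\infty$ is weakly specializable and that $f$ is not in the list. Then
$\eta$ is weakly specializable, and so is each complete quotient formed from it below.

\emph{Suppose $s=t$.} Then $as\neq0,1$, and $\eta$ has leading coefficient $(as-1)/a$. By Lemma
\ref{l2}, $as-1$ divides $a$, so $as=2$. For $H=1/\eta$, equation \eqref{eta} now reads
\[
H=ax(x+1)-\frac1{H_1},\qquad H_1=\frac{H(f)+s}{x(x+1)}=\frac{af(f+1)+s+O(x^{-4})}{x(x+1)}.
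\]
The value of $af(f+1)$ at $0$, minus its value at $-1$, is $-2as=-4$. Hence
$H_1\in\Z[x]-4/x+O(x^{-2})$, contrary to Lemma \ref{l2}.

\emph{Suppose $s\neq t$.} By Lemma \ref{l2}, $\epsilon=s-t$ is $\pm1$. Put $e=\epsilon(s-1/a)$ and
$H=\epsilon/\eta$. Then
\[
H=\frac{x(x+1)}{x+e+O(x^{-2})}=x+1-e+\frac{e(e-1)}x+O(x^{-2}).
\]
The denominator of $e$ is $|a|$. By Lemma \ref{l2}, either $e\in\{0,1\}$, or the integers $ae$ and
$ae-a$ are both $\pm1$. The latter means that $e=1/2$ and $a=\pm2$. The symmetry of Lemma \ref{l3}
preserves the list and changes $(a,e)$ to $(-a,1-e)$. So we may assume that $e=0$, or that $e=1/2$
and $a=2$.

Let $e=0$, so that $a=s=\pm1$. Then \eqref{eta} gives $H=x+1-1/H_1$, where
\[
H_1=\frac{x(H(f)+\epsilon a)+1}{x+1}=\frac{x(f+1+\epsilon a)+1}{x+1}-\frac{x}{(x+1)H_1(f)}.
\]
If $(a,\epsilon)=(-1,1)$, then $H_1\in\Z[x]+3/x+O(x^{-2})$, contrary to Lemma \ref{l2}. In the other
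three cases $x(f+1+\epsilon a)+1=(x+1)B-1$, where $(f,B)$ is one of
\[
(x^2+x,\ x^2+2),\quad(x^2-x,\ x^2-2x+2),\quad(-x^2-3x-2,\ -x^2-2x+2).
\]
Thus $H_1=B-1/H_2$ and $H_2=x+1-1/H_3$, with
\[
H_3=\frac{H_1(f)+x}{x(x+1)}=\frac{B(f)+x+O(x^{-2})}{x(x+1)}.
\]
Each time $B(f)\equiv2\pmod{x(x+1)}$. So $H_3\in\Z[x]+1/H_4$, where
\[
H_4=\frac{x(x+1)}{x+2+O(x^{-2})}=x-1+\frac2x+O(x^{-2}).
\]
This again contradicts Lemma \ref{l2}.

Finally let $e=1/2$ and $a=2$. As $f\neq2x^2-1$, we have $f=2x^2+2x$. Put $y=2x+1$, so that
$2f+1=y^2$, and write $2H=G(y)=y+O(y^{-1})$. From \eqref{eta},
\[
G(y)=\frac{y^2-1}{y+1/(G(y^2)+1)}=y-y^{-1}-y^{-2}+2y^{-4}+y^{-5}+O(y^{-6}).
\]
Hence $H=[x;2,G_1/2]=[x;2,x-1,2,G_2/2]$, where
\begin{align*}
G_1&=\frac1{y-G}-1=y-2+y^{-1}+y^{-2}-2y^{-3}+O(y^{-4}),\\
G_2&=\frac1{y-2-G_1}-1=-y-3y^{-1}+O(y^{-2}).
\end{align*}
So $G_2/2=-x-1/2-3/(4x)+O(x^{-2})$, contrary to Lemma \ref{l2}.
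\end{proof}

\section{Specialization and Transcendence}

Mc Laughlin used Roth's theorem to prove the transcendence of numbers obtained by specializing his
expansions. He asked whether transcendence holds for every $f$ of degree at least three. For $d\geq4$
Roth's theorem can be applied to the partial products, so the interest lies in $d=3$. The next
theorem gives the answer. The second half of its proof is the standard argument of Mahler \cite{M29}.

\begin{theorem}\label{t3}
Let $f\in\Z[x]$ have degree $d\geq3$. Let $M$ be an integer such that the numbers $M_n=f_n(M)$ are
distinct and different from $0$ and $-1$. Then $\xi=\prod_{n=0}^\infty(1+1/M_n)$ is transcendental.
\end{theorem}

\begin{proof}
We first show that $\Pi_\infty$ is transcendental over $\Q(x)$. Suppose not, and let
$\Phi(x,Y)=Y^m+\dots+c(x)$ be its minimal polynomial. By \eqref{fe},
\[
\Phi(x,Y)=\left(\frac{x+1}x\right)^m\Phi\left(f,\frac{xY}{x+1}\right),\quad\text{so}\quad
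c=\left(\frac{x+1}x\right)^mc(f).
\]
Thus $c$ is a non-constant rational function of degree $0$. The set $\Sigma\subset\mathbb C$ of its
zeros and poles has at least two elements, and $f^{-1}(\Sigma)\subset\Sigma\cup\{0,-1\}$. Counting
critical points gives
\[
d|\Sigma|-(d-1)\leq|f^{-1}(\Sigma)|\leq|\Sigma|+2.
\]
Hence $d=3$, $\Sigma$ consists of one zero and one pole, and $f^{-1}(\Sigma)$ is the disjoint union of
$\Sigma$ and $\{0,-1\}$.

Comparing orders in the equation for $c$ shows that both points of $\Sigma$ are non-critical fixed
points of $f$. Therefore $0$ and $-1$ are both critical, and $f=f(0)+bx^2(2x+3)$ for some $b\neq0$.
The point $f(0)\in\Sigma$ is fixed and non-zero, so $f(0)=-3/2$. This is not an integer, a
contradiction.

Now suppose that $\xi$ is algebraic of degree $D$, and fix an integer $N>2D$. By linear algebra there
is a non-zero $P\in\Z[X,Y]$, of degree at most $N$ in each variable, with
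\[
E(x):=P(1/x,\Pi_\infty)=O(x^{-N^2}).
\]
The series $E$ converges for large $|x|$, and it is non-zero by the first part. Since
$|M_n|\to\infty$, we have $E(M_n)\neq0$ for large $n$.

For large $n$ we also have $|M_{n+1}|\geq(|M_n|+1)^2$. So the integers $a_n=\prod_{j<n}M_j$ and
$b_n=\prod_{j<n}(M_j+1)$ are $O(|M_n|)$. Since $\Pi_\infty(M_n)=\xi a_n/b_n$, the number
$(M_nb_n)^NE(M_n)$ is a polynomial in $\xi$, of degree at most $N$, with integer coefficients that are
$O(|M_n|^{2N})$. Its absolute value is $O(|M_n|^{2N-N^2})$. Its norm from $\Q(\xi)$ is therefore
$O(|M_n|^{2ND-N^2})$, which tends to $0$. But this norm is a non-zero rational number with bounded
denominator, a contradiction.
\end{proof}

\section{Concluding Remarks}

Theorems \ref{t1} and \ref{t2} combine into a single statement. For every $f\in\Z[x]$ of degree at
least two, the product \eqref{prod} has a continued fraction with partial quotients in $\Z[x]$ if and
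only if $f$ satisfies one of (i)--(vii). In particular, the more intricate symmetries which Cohn met for
series lead to no additional classes of products.

Let $N(d)$ be the least $n$ such that, for polynomials of degree $d\geq3$, the specializability of $S_n$
implies that of $S_\infty$. We have seen that $d<N(d)\leq4d$. We have not determined its exact value.

\end{document}
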